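\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{hyp}{Hypothesis}
\newtheorem{dfn}{Definition}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\begin{document}
\title[Sharp uniqueness for the inverse resonance problem]{Sharp uniqueness
theorems for the inverse resonance problem with algebro-geometric base
potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
A potential $q_0$ is called algebro-geometric if $-d^2/dx^2+q_0$ commutes with a
differential expression of odd order. Such a potential comes with a polynomial
$R$ of odd degree, and its Weyl function lives on the Riemann surface $\Gamma$
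of $\sqrt R$. For solitons and rational potentials $\Gamma$ has genus zero,
while finite-gap potentials produce every genus. If $q_0$ is bounded on
$[0,\infty)$ and $p$ decays faster than every exponential, the Weyl function of
$q=q_0+p$ is still meromorphic on $\Gamma$. Its poles are the Dirichlet
eigenvalues and the resonances of $q$. We ask when they determine $q$.

For $q_0=0$ and real, compactly supported $p$, uniqueness follows from
Marchenko's inverse scattering theorem, as was noticed by Korotyaev \cite{Ko1};
see also Zworski \cite{Zw}. Brown, Knowles, and Weikard \cite{BKW} introduced
the approach through the Weyl function, which admits complex potentials.
Marletta, Shterenberg, and Weikard \cite{MSW} treated all complex integrable $p$
of compact support, and Geynts \cite{Ge} states uniqueness when
$\int|p|\exp(x^\gamma)dx<\infty$ for some $\gamma>1$. In all these cases the
Jost function has finite order. Resonances for periodic $q_0$ are studied in
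\cite{Ko2}, and an inverse problem on the line for P\"oschl--Teller potentials
in \cite{Ar}.

Our starting point is the paper \cite{BW} of Brown and Weikard. Their main
theorem recovers $q$ from the zeros of a Jost function of finite order. It
assumes that the Weyl function is polynomially bounded on a sequence of circles,
which cross the unphysical sheet, and that no zero of the Jost function is a
root of a certain Wronskian $W$. They apply it to rational and simply periodic
algebro-geometric $q_0$ and to compactly supported $p$ which are absolutely
continuous on an interval $[0,b]$, vanish beyond $b$, and have a jump in some
derivative at $b$.

We prove the following for complex potentials and curves of any genus, singular
or not.
\begin{enumerate}
\item Let $q_0$ be algebro-geometric and bounded on $[0,\infty)$, and let
$\omega$ be convex with $\omega(x)/x\to\infty$. Eigenvalues and resonances
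determine the perturbation within the class $\int|p|\e^\omega dx<\infty$
\emph{if and only if}
\begin{equation}\label{crit}
\limsup_{x\to\infty}\frac{\omega(x)}{x\log x}=\infty
\end{equation}
(Theorem \ref{dich}). Nothing is assumed about the smoothness of $p$ or the
position of the resonances.

\item Suppose \eqref{crit} holds but only $R$ is known, not $q_0$. Then the
potentials with the same eigenvalues and resonances as $q$ are parametrized by
an open subset of $\bb C^d$, where $d$ is the number of pairs of poles lying
over the same energy (Theorem \ref{pairs}). Thus $q$ is determined \emph{if and
only if} $d=0$. This is automatic when $R$ has simple zeros.

\item In the setting of \cite{BW} itself, the bound on circles may be replaced
by bounds on the physical sheet, and the condition on the roots of $W$ by $d=0$
(Theorem \ref{old}). Neither hypothesis can simply be deleted.
\end{enumerate}
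The uniqueness part of (1) also holds for all periodic $q_0$ and, if $p$ has
compact support, for unbounded algebro-geometric $q_0$ without poles on
$[0,\infty)$. We do not claim optimality in these two cases.

The closest relative of (1) known to us concerns Jacobi matrices. For real
perturbations of periodic Jacobi matrices with $g$ gaps, all open, Kozhan
\cite{Kz1} proved uniqueness under the decay $\exp(-\eta n\log n)$ with
$\eta>2(g+1)$ and showed that this rate is sharp. He also lets the base operator
vary in its isospectral torus; see \cite{Kz2} as well. In his setting the pairs
in (2) cannot occur. In ours no fixed multiple of $x\log x$ is enough.

Section \ref{prelim} collects facts on entire functions and Weyl functions.
Section \ref{mainsec} contains the general result, Theorem \ref{main}. In
Section \ref{ag} we verify its hypotheses for the base potentials, and in
Section \ref{pert} we treat their perturbations.

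\section{Preliminaries}\label{prelim}
A potential is a complex-valued, locally integrable function on $[0,\infty)$.
The set of potentials with $\|q\|=\sup_x\int_x^{x+1}|q|<\infty$ is denoted by
$\cB$. We write $\lambda=z^2$ and $y=\Im z$. For $c\geq1$ let $\Pi_c$ be the
half plane $y\geq c$ and $\ell_c$ its boundary, oriented from left to right.
Primes are derivatives with respect to $x$, and vectors are columns. Objects
belonging to $q_0$ or $\tilde q$ carry a subscript zero or a tilde.

We call a finite collection of entire functions \emph{moderate} if there is a
sequence $r_n\to\infty$ such that each member $f$ satisfies
$$\log^+\log^+\max_{|z|\leq r_n}|f(z^2)|=o(r_n).$$
A moderate collection remains so if we adjoin functions of finite order, sums,
products, or quotients which are entire. For quotients one replaces $r_n$ by
$r_n/2$ and uses Nevanlinna's first fundamental theorem.

\begin{lemma}\label{PL}
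Let $f$ be moderate.
\begin{enumerate}
\item If $f(z^2)=O(|z|^j)$ in $\Pi_c$, then $f$ is a polynomial.
\item If $f$ has no zeros and $f(z^2)\to1$ at both ends of $\ell_c$, then $f=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The bound holds for $|y|\geq c$ by evenness. Apply the maximum principle to
$f(z^2)(z+2ic)^{-j}\exp(-\varepsilon\cosh(z/c))$ on the rectangle $|y|\leq c$,
$|\Re z|\leq r_n/2$. On the vertical sides the last factor has modulus at most
$\exp(-\varepsilon\cos(1)\cosh(r_n/2c))$, so the function tends to zero there.
Letting $n\to\infty$ and then $\varepsilon\to0$ extends the bound to the strip.

(2) Write $f(z^2)=\e^{H(z)}$. Then $H$ is bounded on $\ell_c$, and the
Borel--Carath\'eodory inequality gives $\log^+\max_{|z|\leq r_n/2}|H|=o(r_n)$.
By the Phragm\'en--Lindel\"of theorem for a half plane, which needs the growth
condition only on a sequence of semicircles, $H$ is bounded on both sides of
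$\ell_c$. Hence $f$ is constant.
\end{proof}

The equation $-u''+qu=\lambda u$ is equivalent to $(u,u')'=A(u,u')$. We set
$$A=\begin{pmatrix}0&1\\q-\lambda&0\end{pmatrix},\qquad
E=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
Y(\lambda,x,0)=\begin{pmatrix}\theta&\phi\\\theta'&\phi'\end{pmatrix},$$
where $Y(\lambda,x,t)$ is the transfer matrix from $t$ to $x$. Let $|\cdot|_z$
denote the norm $(|u_1|^2+|u_2/z|^2)^{1/2}$ on $\bb C^2$ and the associated
matrix norm. Then $|E|_z=1/|z|$, and Gronwall's inequality gives
\begin{equation}\label{gron}
|Y(z^2,x,t)|_z\leq\exp\Bigl(|y||x-t|+\Bigl|\int_t^x|q|\Bigr|\Bigr),
\qquad|z|\geq1.
\end{equation}

We say that a function $M$, analytic on some $\Pi_c$, is a \emph{Weyl function}
of $q$ if $\chi=\theta+M\phi$ satisfies, for every $b>0$,
\begin{equation}\label{weyl}
|(\chi,\chi')(z,x)|_z\leq C_b\e^{-yx},\qquad z\in\Pi_c,\quad0\leq x\leq b.
\end{equation}
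In particular $M(z)=O(|z|)$. We are always free to increase $c$. The next lemma
shows that for $q\in\cB$ we recover the usual Titchmarsh--Weyl function
$m(z^2)$, defined by the square integrable solution.

\begin{lemma}\label{ric}
Let $q\in\cB$, $\kappa=2\|q\|+1$, and $c\geq\kappa^2+1$. Then $q$ has a Weyl
function on $\Pi_c$, and $\chi(z,x)=\exp(izx+\int_0^x\sigma(z,t)dt)$ with
$|\sigma|\leq\kappa$.
\end{lemma}

\begin{proof}
For $z\in\Pi_c$ the map
$\sigma\mapsto\int_x^\infty\e^{2iz(t-x)}(\sigma^2-q)(t)dt$ sends the set of
continuous functions with $|\sigma|\leq\kappa$ into itself and has Lipschitz
constant at most $\kappa/y\leq1/2$. Its fixed point is analytic in $z$ and
solves $\sigma'+2iz\sigma+\sigma^2=q$. Put $M(z)=iz+\sigma(z,0)$.
\end{proof}

\begin{lemma}\label{BM}
Let $M$ and $\tilde M$ be Weyl functions of $q$ and $\tilde q$. Then
$(M-\tilde M)(iy)\to0$ as $y\to\infty$. Moreover, $M=\tilde M$ if and only if
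$q=\tilde q$ almost everywhere.
\end{lemma}

\begin{proof}
The first claim follows by dominated convergence from \eqref{weyl} and
$$M-\tilde M=(\chi'\tilde\chi-\chi\tilde\chi')(z,b)
-\int_0^b(q-\tilde q)\chi\tilde\chi\,dx.$$
If $q=\tilde q$, the bounded analytic function $(M-\tilde M)/z$ is
$O(\e^{-2by})$ in $\Pi_c$ for every $b$ and therefore vanishes. For the converse
we use the argument of Bennewitz \cite{Be}. If $M=\tilde M$, then
$\theta\tilde\phi-\phi\tilde\theta=\chi\tilde\phi-\phi\tilde\chi$ is $O(1/z)$ in
$\Pi_c$ for fixed $x$, and so it is zero by Lemma \ref{PL}. Differentiating
$\theta/\phi=\tilde\theta/\tilde\phi$ gives $\phi^2=\tilde\phi^2$, whence
$q=\tilde q$.
\end{proof}

\section{The main theorem}\label{mainsec}
Let $R$ be an entire function which is not the square of an entire function, and
suppose that $R(z^2)$ has an analytic square root $w$ on some $\Pi_c$. The
Riemann surface $\Gamma$ of $w$ is a connected two-sheeted cover of the
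$\lambda$-plane, branched at the zeros of $R$ of odd order. We regard $\Pi_c$ as
a subset of $\Gamma$. The exchange of sheets is written $P\mapsto P^*$, and
$f^*(P)=f(P^*)$.

\begin{dfn}\label{class}
A potential $q$ belongs to $\cD_R$ if it has a Weyl function $M$ with the
following properties.
\begin{enumerate}
\item There are entire functions $U,V,X$ of $\lambda$ without a common zero such
that $UX-V^2=R$ and $M=(V+iw)/U$. In particular, $M$ is meromorphic on $\Gamma$.
\item For every large $c$ we have $M(z)/z\to i$ and $M^*(z)/z\to-i$ at both ends
of $\ell_c$.
\end{enumerate}
The divisor of poles of $M$ on $\Gamma$, that is, the list of eigenvalues and
resonances with their multiplicities, is denoted by $\cR(q)$.
\end{dfn}

Condition (1) says that there is an entire, trace-free, nowhere vanishing matrix
function $N$ such that
\begin{equation}\label{N}
N=\begin{pmatrix}V&-U\\X&-V\end{pmatrix},\qquad\det N=R,\qquad
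N\binom1M=-iw\binom1M.
\end{equation}

If $P$ lies over $\lambda_0$, then $P+P^*$ is the divisor of
$\lambda-\lambda_0$. Let $d(\lambda_0)$ be the largest integer $j$ with
$j(P+P^*)\leq\cR(q)$. We call $d=\sum d(\lambda_0)$ the \emph{number of pairs}
and, when it is finite, we put
$$D(\lambda)=\prod(\lambda-\lambda_0)^{d(\lambda_0)}.$$

\begin{lemma}\label{div}
Let $q\in\cD_R$. The divisor of $U$ on $\Gamma$ is $\cR(q)+\cR(q)^*$. If
$j=d(\lambda_0)>0$, then $X(\lambda_0)\neq0$, $V$ is divisible by
$(\lambda-\lambda_0)^j$, and $U$ and $R$ are divisible by
$(\lambda-\lambda_0)^{2j}$.
\end{lemma}

\begin{proof}
Near a point of $\Gamma$ write $M=g_1/f_1$ and $M^*=g_2/f_2$ in lowest terms.
Since $M+M^*=2V/U$ and $MM^*=X/U$, the triples $(U,2V,X)$ and
$(f_1f_2,f_1g_2+g_1f_2,g_1g_2)$ are proportional. Neither triple vanishes, so
the factor has neither a zero nor a pole. This proves the first claim. Over
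$\lambda_0$ the functions $f_1,f_2$ are divisible by $(\lambda-\lambda_0)^j$
and $g_1g_2\neq0$, which proves the rest.
\end{proof}

Thus $d=0$ if $R$ has simple zeros, and $d\leq g$ if $R$ is a polynomial of
degree $2g+1$.

\begin{thm}\label{main}
Let $q,\tilde q\in\cD_R$ satisfy $\cR(q)=\cR(\tilde q)$, and assume that the
entries of $N$ and $\tilde N$ form a moderate collection. Then $U=\tilde U$. If
$d<\infty$, then
\begin{equation}\label{concl}
\tilde M=M+\frac{s(\lambda)}{D(\lambda)}
\end{equation}
for a polynomial $s$ of degree less than $d$, and $q$ and $s$ determine
$\tilde q$. In particular, $q=\tilde q$ if $d=0$.
\end{thm}

\begin{proof}
By Lemma \ref{div} the function $U/\tilde U$ is entire and has no zeros. Since
$M-M^*=2iw/U$, it equals $(\tilde M-\tilde M^*)/(M-M^*)$, which tends to one at
both ends of $\ell_c$. Lemma \ref{PL} gives $U=\tilde U$.

Consequently $\eta=\tilde M-M=(\tilde V-V)/U$ is a meromorphic function of
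$\lambda$. Its divisor of poles on $\Gamma$ is at most $\cR(q)$, so a pole at
$\lambda_0$ has order at most $d(\lambda_0)$. Hence $s=D\eta$ is entire. It is
moderate and polynomially bounded in $\Pi_c$, and therefore a polynomial.
Lemma \ref{BM} shows that $s/D$ vanishes at infinity and that $\tilde M$
determines $\tilde q$.
\end{proof}

The class $\mathcal C_W$ of \cite{BW} is normalized differently, but the same
idea applies to it. Let $W$ be an odd polynomial of degree $2g+1$ and $\Sigma$
an open sector. Apart from its last condition, Definition 1 of \cite{BW}, as it
is used there, amounts to the following.
\begin{enumerate}
\item[(a)] The numbers $q(x)+r$, $r\geq0$, avoid an open half plane which
contains all but a bounded part of $\Sigma$, and not all solutions are square
integrable.
\item[(b)] There are nontrivial solutions $\psi(z,\cdot)$, $z\in\bb C$, such
that $\psi(z,\cdot)$ and $\psi(-z,\cdot)$ have Wronskian $W(z)$. The functions
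$\psi(\cdot,0)$ and $\psi'(\cdot,0)$ are entire of finite order, and
$M=\psi'(\cdot,0)/\psi(\cdot,0)$ continues $m(z^2)$.
\item[(c)] $\psi(z,0)/z^g\to1$ along a given ray.
\end{enumerate}
Under (a) the function $m$ determines $q$ by \cite{BPW}, and $m(z^2)=iz+o(1)$ as
$z^2\to\infty$ along a ray in $\Sigma$ by \cite[Theorem 6]{BKW}.

\begin{thm}\label{old}
Let $q$ and $\tilde q$ satisfy {\rm(a)--(c)}, and let $\psi(\cdot,0)$ and
$\tilde\psi(\cdot,0)$ have the same zeros with the same multiplicities. Assume
that $M$ and $\tilde M$ are polynomially bounded either on a common sequence of
circles $|z|=r_n\to\infty$, or at infinity along each ray in the open upper half
plane. Let $D$ be the monic polynomial of largest degree such that $D(z^2)$
divides $\psi(z,0)$. Then \eqref{concl} holds with $\deg s<\deg D$. In
particular, $q=\tilde q$ if $D=1$.
\end{thm}

\begin{proof}
An even polynomial dividing $\psi(\cdot,0)$ divides $W$, so $D$ exists.
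Hadamard's theorem and (c) give $\psi(\cdot,0)=\tilde\psi(\cdot,0)$. Since
$M(-z)-M(z)=W(z)/(\psi(z,0)\psi(-z,0))$, the difference $\tilde M-M$ is even,
say equal to $\eta(z^2)$. As $\psi(z,0)\eta(z^2)$ is entire, $s=D\eta$ is
entire, and it has finite order. It is a polynomial by Cauchy's estimates in the
first case. In the second case we use evenness and the Phragm\'en--Lindel\"of
theorem in finitely many narrow sectors. The two facts quoted above finish the
proof.
\end{proof}

Theorem 1 of \cite{BW} is the case of circles under the additional assumption
that $\psi(\cdot,0)$ and $W$ have no common zero, which forces $D=1$. The bound
on rays is automatic for $q\in\cB$ by Lemma \ref{ric}.

The following example shows that some bound is needed. By the Gelfand--Levitan
theorem \cite[Chapter 2]{Le},
$$d\rho=\pi^{-1}\sqrt{\max(t,0)}\,dt+\e^{-t^2}dt$$
is a Dirichlet spectral measure of a real potential $q\neq0$. The transforms
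$f(\lambda)=\int u\phi(\lambda,\cdot)dx$ of compactly supported $u\in L^2$ form
the same set as for the zero potential. If $\phi(i,\cdot)$ were square
integrable, they would all satisfy $|f(i)|\leq C\|f\|_{L^2(\rho)}$. Taking sine
transforms of truncations of $x\exp(-x^2/4a)$, we would get the same inequality
for $f=\e^{-a\lambda}$ with $\Re a=1$, and this fails as $\Im a\to\infty$. Hence
$q$ is in the limit-point case, and
$$m(\lambda)=i\sqrt\lambda+\int_{\bb R}\frac{\e^{-t^2}dt}{t-\lambda},
\qquad\Im\lambda>0.$$
The integral continues to an entire function $\eta$ of order two. If $\Sigma$
lies in the upper half plane, $\psi=\theta+(iz+\eta(z^2))\phi$ satisfies
(a)--(c) with $W=-2iz$ and $\psi(\cdot,0)=1$. These are also the data of the
zero potential.

\section{Algebro-geometric potentials}\label{ag}
All algebro-geometric potentials are assumed to have no poles on $[0,\infty)$,
and ``bounded'' refers to this half line. We use the following standard
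criterion. An analytic function $q_0$ on $[0,\infty)$ is algebro-geometric if
and only if
\begin{equation}\label{lax}
N'=[A_0,N]
\end{equation}
has a nonzero trace-free solution $N(\lambda,x)$ which is a polynomial in
$\lambda$. See \cite[Section 1.2]{GH} and, for the meromorphic continuation of
$q_0$, \cite{SW}.

With the entries named as in \eqref{N}, equation \eqref{lax} reads
$$V=U'/2,\qquad X=V'+(\lambda-q_0)U,\qquad U'''=4(q_0-\lambda)U'+2q_0'U.$$
So $U$ determines $N$, and its leading coefficient does not depend on $x$. Let
$N_0$ be a polynomial solution for which $U_0$ is monic and of least degree $g$.
Division with remainder shows that every trace-free polynomial solution is $N_0$
times a polynomial in $\lambda$. Moreover, $N_0$ vanishes nowhere: if
$N_0(\lambda_1,x_1)=0$, then $N_0(\lambda_1,\cdot)=0$ and we could divide by
$\lambda-\lambda_1$. The determinant $R=\det N_0$ is independent of $x$ and
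monic of degree $2g+1$. We call it the \emph{spectral polynomial} of $q_0$. Its
root $w(z)=z^{2g+1}(1+O(z^{-2}))$ is odd and analytic in a region $|z|>r_0$,
which we identify with a part of $\Gamma$. There $z^*=-z$.

\begin{thm}\label{base}
An algebro-geometric potential $q_0$ with spectral polynomial $R$ belongs to
$\cD_R$, with the matrix $N_0(\cdot,0)$. If $q_0$ is bounded, so are the
coefficients of $N_0(\cdot,x)$.
\end{thm}

\begin{proof}
The function $\mu=(V_0+iw)/U_0$ equals $iz+O(1/z)$ as $z\to\infty$, locally
uniformly in $x$. Put $M_0=\mu(\cdot,0)$ and $\chi_0=\theta_0+M_0\phi_0$. By
\eqref{lax} we have $N_0(\lambda,x)=Y_0N_0(\lambda,0)Y_0^{-1}$ with
$Y_0=Y_0(\lambda,x,0)$. Thus $(\chi_0,\chi_0')$ is an eigenvector of
$N_0(\lambda,x)$ for the eigenvalue $-iw$, that is, $\chi_0'=\mu\chi_0$. This
proves \eqref{weyl} for large $|z|$, and the remaining $z\in\Pi_c$ form a
compact set. Definition \ref{class} is satisfied because $M_0^*(z)=\mu(-z,0)$.

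Now let $q_0$ be bounded and fix $z\in\Pi_c$ with $c$ large. By Lemma \ref{BM},
$\chi_0$ is the solution described in Lemma \ref{ric}. Hence $\chi_0$,
$\chi_0'/\chi_0$, and $\chi_0\phi_0=\chi_0^2\int_0^x\chi_0^{-2}$ are bounded in
$x$. So are
$$U_0(z^2,x)=U_0(z^2,0)\,\chi_0\bigl(\chi_0+(M_0^*-M_0)\phi_0\bigr),$$
$V_0=U_0\chi_0'/\chi_0-iw$, and $X_0=(V_0-iw)\chi_0'/\chi_0$. Interpolation at
$g+2$ values of $z$ bounds the coefficients.
\end{proof}

Remarks:
\begin{enumerate}
\item The base potentials perturbed in \cite{BW} are bounded. If their additive
constant is normalized to zero, $\Gamma$ is the $z$-plane, $R(z^2)=-W(z)^2/4$,
and $\cR$ is the divisor of zeros of the Jost function.

\item Every potential $q_0$ of period $L>0$ belongs to some $\cD_R$, with $N_0$
of finite order. Let $2\Delta$ be the trace of $Y_0(\lambda,L,0)$ and put
$N_0=(\Delta I-Y_0(\cdot,L,0))/\Phi$, where $\Phi$ is the canonical product over
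the common zeros of the four entries. Then $R=(1-\Delta^2)/\Phi^2$. This is not
a square, since otherwise $\Delta+i\sqrt{1-\Delta^2}$ would be a nonconstant
entire function of order at most $1/2$ without zeros. The function $\sigma$ in
Lemma \ref{ric} is periodic, so $(1,M_0)$ is an eigenvector of $N_0$, and we
call the eigenvalue $-iw$. Finally, $M_0=iz+O(1)$ and
$M_0M_0^*=-(\theta_0'/\phi_0)(z^2,L)=z^2(1+o(1))$ on $\ell_c$.
\end{enumerate}

\section{Rapidly decaying perturbations of base potentials}\label{pert}
\subsection{The transition matrix}
\begin{hyp}\label{H}
The base potential $q_0$ is in $\cD_R$ with $N_0$ of finite order, and
$q=q_0+p$. The integral $J(r)=\int_0^\infty|p(x)|\e^{rx}dx$ is finite for all
$r$. Either $q_0\in\cB$ or $p$ has compact support.
\end{hyp}

By Lemmas \ref{ric} and \ref{BM} in the first case, and by \eqref{weyl} in the
second, there is a constant $K$ such that
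\begin{equation}\label{K}
\int_x^t(|q|+|q_0|)\leq K(1+t-x),\qquad|\chi_0(z,t)|\leq K\e^{(K-y)t}
\end{equation}
whenever $z\in\Pi_c$, $0\leq x\leq t$, and $t$ is in the support of $p$. Define
\begin{align*}
T(\lambda,x)&=\lim_{b\to\infty}Y(\lambda,x,b)Y_0(\lambda,b,x)\\
&=I-\int_x^\infty p(t)Y(\lambda,x,t)EY_0(\lambda,t,x)dt.
\end{align*}
From \eqref{gron} we obtain
\begin{equation}\label{T}
|T(z^2,x)-I|_z\leq\frac C{|z|}\int_x^\infty|p(t)|\e^{(2|y|+K)(t-x)}dt,
\qquad|z|\geq1.
\end{equation}
The matrix $T$ is entire in $\lambda$, has determinant one, and maps solutions
of the system for $q_0$ to solutions of the system for $q$. We denote the
entries of $T(\cdot,0)$ by $T_{jk}$ and introduce the relative Jost function
$$F=T_{11}+T_{12}M_0,$$
which is meromorphic on $\Gamma$.

\begin{lemma}\label{jost}
Under Hypothesis \ref{H} we have $q\in\cD_R$, with
$N=T(\cdot,0)N_0T(\cdot,0)^{-1}$ and
\begin{equation}\label{FM}
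F\binom1M=T(\cdot,0)\binom1{M_0}.
\end{equation}
Moreover, $F=1+O(1/z)$ in $\Pi_c$, $U=U_0FF^*$, and the divisor of $F$ is
$\cR(q)-\cR(q_0)$.
\end{lemma}

\begin{proof}
Define a solution $\psi$ by $(\psi,\psi')=T(\chi_0,\chi_0')$. The integral
formula for $T$, \eqref{gron}, and \eqref{K} give
$$|(\psi-\chi_0,\psi'-\chi_0')(z,x)|_z\leq CJ(2K)|z|^{-1}\e^{-yx},
\qquad z\in\Pi_c.$$
Hence $F=\psi(\cdot,0)=1+O(1/z)$, and $\chi=\psi/F$ satisfies \eqref{weyl} for
large $c$. This proves \eqref{FM} and therefore \eqref{N}. By continuation
\eqref{FM} also holds with $F^*,M^*,M_0^*$ in place of $F,M,M_0$. Since
$|T(z^2,0)-I|_z\to0$ on $\ell_c$, condition (2) of Definition \ref{class} passes
from $M_0$ to $M$. Matrix multiplication gives
$$U=U_0T_{11}^2+2V_0T_{11}T_{12}+X_0T_{12}^2=U_0FF^*.$$
Finally, let $f_0$ be a local denominator of $M_0$, so that $f_0\cdot(1,M_0)$ is
analytic and nonzero. By \eqref{FM} the same is true of $f_0F\cdot(1,M)$. Thus
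$f_0F$ is a local denominator of $M$.
\end{proof}

\subsection{Eigenvalues and resonances determine the perturbation}
\begin{thm}\label{uniq}
Let $(q,q_0)$ and $(\tilde q,\tilde q_0)$ satisfy Hypothesis \ref{H} with the
same $R$. Suppose that $\cR(q)=\cR(\tilde q)$ and
\begin{equation}\label{decay}
\liminf_{r\to\infty}r^{-1}\log^+\log^+\bigl(J(r)+\tilde J(r)\bigr)=0.
\end{equation}
Then the conclusions of Theorem \ref{main} hold. If $q_0=\tilde q_0$, then
$q=\tilde q$, whatever the number of pairs.
\end{thm}

\begin{proof}
By \eqref{T} and \eqref{decay} the entries of $T(\cdot,0)$,
$\tilde T(\cdot,0)$, $N$, and $\tilde N$ form a moderate collection. So
Theorem \ref{main} applies, and $U=\tilde U$.

Now let $q_0=\tilde q_0$. By Lemma \ref{jost} the function $Q=F/\tilde F$ has
neither zeros nor poles on $\Gamma$, and $QQ^*=U/\tilde U=1$. Therefore
$$Q+Q^*=\frac2U\bigl(U_0T_{11}\tilde T_{11}
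+V_0(T_{11}\tilde T_{12}+T_{12}\tilde T_{11})+X_0T_{12}\tilde T_{12}\bigr)$$
is an entire, moderate function of $\lambda$. It equals $Q+1/Q$, which tends to
$2$ in $\Pi_c$. By Lemma \ref{PL} it is identically $2$, and so $F=\tilde F$ on
$\Gamma$.

Since $M_0\neq M_0^*$, it follows that $T(\cdot,0)$ and $\tilde T(\cdot,0)$ have
the same first row. Hence $\tilde T(\cdot,0)T(\cdot,0)^{-1}=I+\eta E$ with
$\eta$ entire and moderate. By \eqref{FM} we have $\tilde M=M+\eta$. Lemmas
\ref{PL} and \ref{BM} give $\eta=0$ and $q=\tilde q$.
\end{proof}

Because $rx-jx\log x\leq j\e^{r/j}$, we have
\begin{equation}\label{J}
J(r)\leq\exp(j\e^{r/j})\int_0^\infty|p(x)|x^{jx}dx.
\end{equation}
Thus \eqref{decay} holds if these integrals are finite for all $j$, both for $p$
and for $\tilde p$. This includes all integrable perturbations of compact
support.

\subsection{The optimal rate of decay}
We now show that no single $j$ suffices.

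\begin{thm}\label{counter}
Let $q_0$ be a bounded algebro-geometric potential and $q=q_0+p$, where
$\int_0^\infty|p|x^{jx}dx<\infty$ for all $j$. For every $n\in\bb N$ there are
uncountably many potentials $\tilde q$ with $|\tilde q(x)-q(x)|\leq Cx^{-nx}$
and $\cR(\tilde q)=\cR(q)$. They may be chosen real if $q_0$ and $p$ are real.
\end{thm}

\begin{proof}
We will multiply $F$ by a factor $\e^h$. The new potential comes from a
Marchenko equation, written in the spectral variable as in the method of
spectral mappings \cite{Yu}.

\emph{Step 1: the factor.} Put $\tau=1/n$, choose $v\in C_0^\infty(0,\tau)$, and
let $B(z)=\int v(t)\e^{izt}dt$. Define an entire function $\beta$ by
$\beta(z^2)=B(z)+B(-z)$. The function $w(z)(B(z)-B(-z))$ is even and analytic
for $|z|>r_0$. By its Laurent expansion it equals $\alpha(z^2)+O(z^{-2})$ with
$\alpha$ entire. Then $h=\alpha+w\beta$ is analytic on $\Gamma$, and
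$h(z)=2w(z)B(z)+O(z^{-2})$. Consequently $h=O(z^{-2})$ at infinity in every half
plane $y\geq-c$, and $\alpha(z^2)=O(z^{-2})$ in every horizontal strip. For
$|z|\geq1$, all $j$, and some $j_0$ we also have
\begin{equation}\label{bN}
|\beta(z^2)|\leq C_j|z|^{-j}\e^{\tau|y|},\qquad
|N(z^2)|\leq C|z|^{j_0}\exp(C\e^{\tau|y|}).
\end{equation}
The second estimate follows from \eqref{T} and \eqref{J}.

Fix $c>\max(r_0,\kappa^2+1)$, where $\kappa=2\|q\|+1$, and define
$$f=U\,\frac{\e^{-2w\beta}-1}{2iw}\quad\text{on }\Pi_c,\qquad
d\nu(\zeta)=\frac1{\pi i}f(\zeta)\zeta\,d\zeta\quad\text{on }\ell_c.$$
By \eqref{bN},
\begin{equation}\label{f}
|f(z)|\leq|U\beta|\e^{2|w\beta|}\leq C_j|z|^{-j}\exp(C\e^{\tau y})
\quad\text{for all }j.
\end{equation}
So all moments of $|\nu|$ are finite. After replacing $v$ by any sufficiently
small multiple, we have $|\nu|(\ell_c)\leq1$.

\emph{Step 2: the potential.} Write $\langle u_1,u_2\rangle=\int u_1u_2\,d\nu$.
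For $z,\zeta\in\Pi_c$ let
\begin{equation}\label{Om}
\Omega(z,\zeta,x)=\int_x^\infty\chi(z,t)\chi(\zeta,t)dt
=\frac{\chi'(z,x)\chi(\zeta,x)-\chi(z,x)\chi'(\zeta,x)}{z^2-\zeta^2}
\end{equation}
and $(\Omega u)(z)=\langle\Omega(z,\cdot,x),u\rangle$. Lemma \ref{ric} gives
$|\chi(z,x)|\leq\e^{(\kappa-y)x}\leq\e^{-x}$ and
$|\Omega(z,\zeta,x)|\leq|\chi(z,x)\chi(\zeta,x)|/2$. Hence $\Omega$ has norm at
most $1/2$ on $L^2(|\nu|)$, and
\begin{equation}\label{mar}
(I+\Omega)\Psi(\cdot,x)=\chi(\cdot,x)
\end{equation}
has a unique solution there. The equation itself extends $\Psi$ analytically to
$\Pi_c$, and $|\Psi/\chi-1|\leq\e^{-2x}$.

As a function of $x$ with values in $L^2(|\nu|)$, $\chi$ has a locally
absolutely continuous derivative, and then so does $\Psi$. Put
$k(x)=\langle\chi,\Psi\rangle$. Differentiating \eqref{mar} twice, and using
\eqref{Om} for the third line, we find on $\Pi_c$
\begin{align*}
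(I+\Omega)\Psi'&=\chi'+k\chi,\\
(I+\Omega)\Psi''&=\chi''+k\chi'+(k'+\langle\chi,\Psi'\rangle)\chi,\\
(I+\Omega)(z^2\Psi)&=z^2\chi-k\chi'+\langle\chi',\Psi\rangle\chi.
\end{align*}
The last two right-hand sides add up to $(q+2k')\chi$. Since $I+\Omega$ is
injective,
$$-\Psi''+\tilde q\Psi=z^2\Psi,\qquad\tilde q=q+2k'.$$
The first line also shows that $|\Psi'|\leq C|z\chi|$.

\emph{Step 3: the decay.} In $k'=\int(\chi\Psi)'d\nu$ we may move the contour to
$\ell_y$ for any $y\geq c$. By \eqref{f},
$$|k'(x)|\leq C\exp\bigl(2(\kappa-y)x+C\e^{\tau y}\bigr).$$
For large $x$ take $y=n\log x$. This gives $|k'(x)|\leq C\e^{Cx}x^{-2nx}$, which
implies the stated decay. In particular, $(\tilde q,q_0)$ satisfies
Hypothesis \ref{H}.

\emph{Step 4: the resonances.} We claim that $\Psi(\cdot,0)=\e^h$. For $x=0$ and
$\Im z>c$, equation \eqref{Om} gives
$$(\Omega\e^h)(z)=\frac1{\pi i}\int_{\ell_c}
\frac{M(\zeta)-M(z)}{\zeta^2-z^2}\,\e^{h(\zeta)}f(\zeta)\zeta\,d\zeta.$$
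The function $\eta=i\e^\alpha\sinh(w\beta)/w$ is entire in $\lambda$, and
$$\e^hf=U\eta,\qquad
M\e^hf=(V+iw)\eta=\bigl[V\eta+\e^\alpha\cosh(w\beta)-1\bigr]+(1-\e^h).$$
Both $U\eta$ and the bracket are even entire functions of $\zeta$. By Step 1
they are $O(\zeta^{-2})$ for $|\Im\zeta|\leq c$. Their contributions to the
integral vanish, because we can move the contour to the real axis, where the
integrands are odd. For the term $1-\e^h$ we close the contour in $\Pi_c$. The
residue at $\zeta=z$ gives $\Omega\e^h=1-\e^h$, and this extends to $\ell_c$ by
continuity. So $\e^h$ solves \eqref{mar} at $x=0$, which proves the claim.

Let $\psi=F\chi$ and $\tilde\psi=\tilde F\tilde\chi$ be as in the proof of
Lemma \ref{jost}, and let $y$ be large. The solutions $\tilde\psi$ and $\Psi$
tend to zero together with their derivatives as $x\to\infty$, so they are
proportional. By \eqref{T}, $\psi/\chi_0$ and $\tilde\psi/\chi_0$ tend to one,
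as does $\Psi/\chi$. Therefore $\tilde\psi=F\Psi$ and $\tilde F=F\e^h$. This
identity extends to $\Gamma$, and Lemma \ref{jost} gives
$\cR(\tilde q)=\cR(q)$. It also shows that different $v$ give different
$\tilde q$.

Finally, let $q_0$, $p$, and $iv$ be real. Then $\chi$, $f$, and $z/i$ are
invariant under $u(z)\mapsto\overline{u(-\bar z)}$. By uniqueness so is $\Psi$,
and hence $k$ is real.
\end{proof}

For $q=q_0=0$ we obtain nonzero real potentials of size $O(x^{-nx})$ which have
no eigenvalues and no resonances.

By a \emph{weight} we mean a continuous convex function $\omega$ on $[0,\infty)$
with $\omega(x)/x\to\infty$. Let $L^1_\omega$ be the space of all $p$ with
$\int_0^\infty|p|\e^\omega dx<\infty$.

\begin{thm}\label{dich}
Let $q_0$ be a bounded algebro-geometric potential and $\omega$ a weight. The
map $p\mapsto\cR(q_0+p)$ is injective on $L^1_\omega$ if and only if
\eqref{crit} holds. If $q_0$ is real, the same is true for the real functions in
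$L^1_\omega$. Condition \eqref{crit} is also sufficient when $q_0$ is any
periodic potential.
\end{thm}

\begin{proof}
Let $\hat\omega(r)=\sup_x(rx-\omega(x))$. For $p,\tilde p\in L^1_\omega$ we have
$J(r)+\tilde J(r)\leq C\e^{\hat\omega(r)}$. If \eqref{decay} fails, then
$\hat\omega(r)\geq\e^{\varepsilon r}$ for some $\varepsilon>0$ and all large
$r$. Taking $r=\omega'(x+)$ with $x$ large, we get
$$\omega(x)=rx-\hat\omega(r)\leq rx-\e^{\varepsilon r}
\leq(x/\varepsilon)\log(x/\varepsilon).$$
So \eqref{crit} implies \eqref{decay}, and Theorem \ref{uniq} applies. If
\eqref{crit} fails, then $x^{-nx}\in L^1_\omega$ for some $n$, and we use
Theorem \ref{counter} with $p=0$.
\end{proof}

\subsection{Unknown base potentials}
For a weight $\omega$ let $\mathcal A(R,\omega)$ be the set of all $q_0+p$,
where $q_0$ is a bounded algebro-geometric potential with spectral polynomial
$R$ and $p\in L^1_\omega$. In this class all $d$ parameters allowed by
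Theorem \ref{main} occur.

\begin{thm}\label{pairs}
Let $\omega$ satisfy \eqref{crit}, and let $q\in\mathcal A(R,\omega)$ have $d$
pairs. Then $\tilde q\mapsto D(\tilde M-M)$ is a bijection from
$$\{\tilde q\in\mathcal A(R,\omega):\cR(\tilde q)=\cR(q)\}$$
onto an open subset of the space of polynomials of degree less than $d$. In
particular, $\cR(q)$ determines $q$ within $\mathcal A(R,\omega)$ if and only if
$d=0$.
\end{thm}

\begin{proof}
The map is well defined and injective by Theorem \ref{uniq}. Since any member of
the set can play the role of $q$, it suffices to show that every small $s$ is
attained. We use the dressing method of Zakharov and Shabat \cite{ZS}.

\emph{Step 1: a factorization.} Fix a circle $|\lambda|=\rho>1$ enclosing the
zeros of $D$, and work in the Banach algebra of matrix functions on this circle
with absolutely convergent Fourier series. By the inverse function theorem,
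every $G$ near $I$ has a unique factorization $G=HS$ with factors near $I$, such
that $H^{\pm1}$ are analytic inside the circle, $S^{\pm1}$ are analytic outside,
and $S(\infty)=I$. The factors depend analytically on $G$. If $\det G=1$, then
$\det S=1$ by Liouville's theorem.

The matrix $N(\lambda,x)=(TN_0T^{-1})(\lambda,x)$ solves $N'=[A,N]$. By
Theorem \ref{base}, $N_0(\cdot,x)$ is bounded in the algebra. By \eqref{T},
applied on a larger circle,
\begin{equation}\label{delta}
\|N(\cdot,x)-N_0(\cdot,x)\|\leq C\delta(x),\qquad
\delta(x)=\int_x^\infty|p(t)|\e^{K_1(t-x)}dt,
\end{equation}
for some $K_1>0$. The function $\delta$ is bounded. It lies in $L^1_\omega$ by
Fubini's theorem, because $\omega(x)\leq\omega(t)-(K_1+1)(t-x)+C$ for
$0\leq x\leq t$. For every small polynomial $\gamma$ of degree less than $d$ and
all $x\geq0$ we may therefore write
$$G=\exp\bigl(\gamma N(\cdot,x)/D\bigr)=HS,\qquad
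S=I+\frac1\lambda\begin{pmatrix}a(x)&b(x)\\ *&-a(x)\end{pmatrix}
+O(\lambda^{-2}).$$

\emph{Step 2: the potential.} From $G'=[A,G]$ we get
$$S'S^{-1}+SAS^{-1}=H^{-1}AH-H^{-1}H'.$$
This function is thus entire in $\lambda$. Expanding its left-hand side at
infinity, we find
$$S'+SA=\begin{pmatrix}-b&1\\q+2a-\lambda&b\end{pmatrix}S.$$
The coefficient of $1/\lambda$ in the upper right entry gives $b'=-2a-b^2$. It
follows that $Z=(I-bE)S$ maps solutions of the system for $q$ to solutions of
the system for
$$\tilde q=q+2a+b^2-b'=q+4a+2b^2.$$

Apply the same construction, with the same $\gamma$ and $D$, to $N_0$. It yields
a bounded analytic potential $\tilde q_0=q_0+4a_0+2b_0^2$, and $Z_0N_0Z_0^{-1}$
solves \eqref{lax} for $\tilde q_0$. Since $G_0$ commutes with $N_0$, we have
$S_0N_0S_0^{-1}=H_0^{-1}N_0H_0$. Hence $Z_0N_0Z_0^{-1}$ is entire and of
polynomial growth, so it is a polynomial. It vanishes nowhere and has the monic
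determinant $R$. By Section \ref{ag}, $\tilde q_0$ is algebro-geometric with
spectral polynomial $R$. The factorization is Lipschitz near $I$, so
\eqref{delta} gives $|\tilde q-\tilde q_0-p|\leq C\delta$. Thus
$\tilde q\in\mathcal A(R,\omega)$.

\emph{Step 3: the Weyl function.} Let $x=0$. We have $N^2=-RI$, and $D^2$
divides $R$ by Lemma \ref{div}. Hence $G=c_1I+c_2\gamma N/D$, where $c_1$ and
$c_2$ are entire and equal to $1+O(\|\gamma\|^2)$ for $|\lambda|\leq\rho$. By
the same lemma $G_{11}$, $G_{22}$, and $G_{12}/D$ are entire, while
$G_{21}=c_2\gamma X/D$. Let $s$ be the polynomial of degree less than $d$ with
$$s\equiv c_2\gamma X/G_{22}\pmod D.$$
Then $G(I-(s/D)E)$ is analytic inside the circle, and so $S=I+(s/D)E$ at $x=0$.
In particular $b(0)=0$. Since $|Z|_z$ is bounded for large $|z|$, uniformly in
$x$, the solution $Z(\chi,\chi')$ satisfies \eqref{weyl}. Its initial value is
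$(1,M+s/D)$, so $\tilde M=M+s/D$.

The derivative of $\gamma\mapsto s$ at zero is multiplication by $X$ modulo $D$,
which is invertible by Lemma \ref{div}. So every small $s$ occurs. Finally,
$1/(DM)$ is analytic at the points over the zeros of $D$. For small $s$ the
function $\tilde M=M(1+s/(DM))$ therefore has poles of the same orders as $M$ at
these points. Elsewhere $s/D$ is analytic. Hence $\cR(\tilde q)=\cR(q)$.
\end{proof}

For example, the two-soliton $q=-6/\cosh^2x$ has Jost function $z^2+1$ and Weyl
function $M=iz(z^2+4)/(z^2+1)$. Here $d=1$, so $q$ lies in a one-parameter
family of potentials with the same $R$ and the same eigenvalues and resonances.
The condition on the roots of $W$ in \cite[Theorem 1]{BW} thus cannot be
omitted when only $W$ is known, although by Theorem \ref{uniq} it is unnecessary
once $q_0$ is known. Nor can $R$ be dropped from the data: the potentials
$-2a^2/\cosh^2(ax)$, $a>0$, have $M=i(z^2+a^2)/z$, whose only pole is a simple
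one at $z=0$.

\end{document}
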